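\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\ul}{u_{\lambda}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sca}{\mathcal{A}}
\newcommand{\dx}{\,dx}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of the Bevan--Zeppieri conditions]
{A short proof of the Bevan--Zeppieri conditions for the quasiconvexity of stored-energy functions which allow for cavitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bevan and Zeppieri found explicit conditions on $\lam>0$ under which the map $x\mapsto\lam x$ minimizes certain elastic energies among all orientation-preserving deformations with the same boundary values, cavitating ones included. We deduce their two and three dimensional theorems from one elementary matrix inequality in each dimension. The argument gives larger constants, shows that one of their two hypotheses in three dimensions is superfluous, and yields their error estimates without the use of geometric rigidity.
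\end{abstract}

\maketitle

\section{Introduction}

\noindent Ball showed in \cite{Ba82} that an elastic body which is stretched far enough at its boundary can lower its energy by opening a cavity. This note concerns stretches for which that cannot happen. Let $\om\subset\R^n$, with $n=2$ or $3$, be a bounded Lipschitz domain, let $n-1<q<n$, and put $\ul(x):=\lam x$ for $\lam>0$. We consider the energy
\[
I(u):=\int_\om W(\nabla u)\dx
\]
on the class
\[
\sca_\lam:=\{u\in W^{1,q}(\om,\R^n):\ u=\ul\text{ on }\partial\om,\ \det\nabla u>0\text{ a.e.}\},
\]
and ask for which $\lam$ the $W^{1,q}$-quasiconvexity inequality (cf.\ \cite{BM84})
\begin{equation}\label{qc}
I(u)\ge I(\ul)\qquad\text{for all }u\in\sca_\lam
\end{equation}
holds. The stored-energy function is
\begin{align}
W(A)&:=|A|^q+h(\det A)&&\text{if }n=2,\label{W2}\\
W(A)&:=|A|^q+\gamma|A|^2+Z(\cof A)+h(\det A)&&\text{if }n=3.\label{W3}
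\end{align}
Here $\gamma\ge0$, the function $Z\colon\R^{3\times3}\to[0,+\infty)$ is convex, and $h\colon\R\to[0,+\infty]$ is convex and $C^1$ on $(0,+\infty)$. The usual growth conditions on $h$ will not be needed.

Conditions under which a linear deformation is a global minimizer were given by Spector \cite{Sp94} and by M\"uller, Sivaloganathan and Spector \cite{MSS99}. The latter paper uses an isoperimetric estimate and condition (INV) of \cite{MS95}. Bevan and Zeppieri \cite[Theorems 2.10 and 3.4]{BZ} obtained the following explicit conditions for \eqref{qc}.\footnote{Statements and numbering from \cite{BZ} refer to the arXiv version of July 2015.} In two dimensions it suffices that
\begin{equation}\label{BZ2}
0<\lam^{2-q}h'(\lam^2)\le B_q:=2^{q-3}q^{q/2}(q-1)^{-(q-1)/2}.
\end{equation}
In three dimensions it suffices that
\begin{equation}\label{BZ3}
0<\lam h'(\lam^3)\le2\gamma
\quad\text{and}\quad
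\lam^{3-q}h'(\lam^3)\le\kappa\,q^{q/2}(q-2)^{-(q-2)/2},
\end{equation}
where $\kappa\in[2^{2-q},q2^{1-q}]$ measures the uniform convexity of $|A|^q$. Their method is to bound the convexity remainder of $|A|^q$ from below and then to optimize over the singular values in polar or spherical coordinates. Bevan and Deane \cite{BD} later treated \eqref{W3} with $\gamma=0$. They kept the optimization lemma of \cite{BZ}, introduced the null Lagrangian $\tr\cof A-\lam\tr A$, and evaluated the resulting constants partly by numerical means.

Our proof needs neither the remainder estimate nor the optimization. It rests on two inequalities, valid whenever $\det A\ge0$:
\begin{align*}
|A|^q+(2^q-2^{q/2})(\det A)^{q/2}&\ge|\tr A|^q&&(n=2),\\
|A|^2+\tfrac2\lam\det A+\lam^2&\ge2\tr\cof A&&(n=3).
\end{align*}
Each takes a few lines to prove, and each is an equality at $A=\lam\1$. Since the boundary condition fixes the integrals of $\tr\nabla u$ and $\tr\cof\nabla u$, they lead directly to \eqref{qc} under the conditions
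\[
0\le\lam^{2-q}h'(\lam^2)\le\tfrac q2(2^q-2^{q/2})
\quad\text{and}\quad
0\le\lam h'(\lam^3)\le2\gamma+q(\sqrt3\lam)^{q-2}
\]
respectively. These are weaker than \eqref{BZ2} and \eqref{BZ3}; we do not claim that they are optimal. The same calculation gives the error estimates of \cite{BZ}, which were derived there from the rigidity theorem of Friesecke, James and M\"uller \cite{FJM}.

Several ingredients are borrowed. Combining convexity with null Lagrangians goes back to Ball \cite{Ba77}. The function $\varphi$ of Section \ref{s2} and the expansion of the determinant in shifted singular values appear in \cite{BZ}, and the use of $\tr\cof A$ as a calibration in this problem is due to \cite{BD}. For diagonal matrices and $\lam=1$, the second inequality above reads $a^2+b^2+c^2+2abc+1\ge2(ab+bc+ca)$. This is well known in the problem-solving literature, where it is commonly attributed to D.~Grinberg. A related bound, $|A|^2\ge2|\cof A|-2\max\{1,\det A\}$, is used in \cite{BHMR} to study the relaxation of the neo-Hookean energy.

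Sections \ref{s2} and \ref{s3} deal with $n=2$ and $n=3$. In each we prove the matrix inequality, then \eqref{qc}, and finally the error estimates.

\subsection{Notation}
We write $\1$ for the identity matrix, $A\cdot B:=\tr(A^TB)$ and $|A|^2:=A\cdot A$. The measure of $\om$ is $|\om|$. Every $u\in\sca_\lam$ satisfies the standard identities
\begin{equation}\label{null}
\int_\om\nabla u\dx=\lam|\om|\1
\qquad\text{and, if $n=3$,}\qquad
\int_\om\cof\nabla u\dx=\lam^2|\om|\1.
\end{equation}
These follow by integration by parts when $u-\ul\in C_c^\infty(\om,\R^n)$, and by density in general, since $q>2$ when $n=3$. For $1\le p\le q$ we set
\[
\delta(u):=I(u)-I(\ul),\qquad D_p(u):=\int_\om\big(|\nabla u|^p-|\lam\1|^p\big)\dx.
\]
By \eqref{null} and Jensen's inequality, $D_p(u)\ge0$. The value $\delta(u)=+\infty$ is allowed. All the lower bounds for $W(\nabla u)$ that we integrate belong to $L^1(\om)$, so we never need $\det\nabla u$ to be integrable.

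\section{The two dimensional case}\label{s2}

\noindent Let $1<q<2$ and let $W$ be given by \eqref{W2}. For $A\in\R^{2\times2}$ we have
\begin{equation}\label{squares}
|A|^2\pm2\det A=(A_{11}\pm A_{22})^2+(A_{12}\mp A_{21})^2.
\end{equation}
Hence $|A|^2\ge2\det A$, and
\[
\varphi(A):=(|A|^2+2\det A)^{1/2}\ge|\tr A|.
\]

\begin{lemma}\label{key2}
If $A\in\R^{2\times2}$ and $\det A\ge0$, then
\[
|A|^q+(2^q-2^{q/2})(\det A)^{q/2}\ge\varphi(A)^q.
\]
\end{lemma}

\begin{proof}
Let $d:=\det A$. Since $t^{q/2}$ is concave, $t\mapsto(t+2d)^{q/2}-t^{q/2}$ is nonincreasing on $[0,+\infty)$. Comparing its values at $t=|A|^2$ and at $t=2d\le|A|^2$ gives
$\varphi(A)^q-|A|^q\le(4d)^{q/2}-(2d)^{q/2}$.
\end{proof}

The constant which this lemma produces is
\[
K_q:=\tfrac q2(2^q-2^{q/2}).
\]
The next lemma serves only to compare it with the constant in \eqref{BZ2}.

\begin{lemma}\label{compare}
$B_q<K_q$ for $1<q<2$.
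\end{lemma}

\begin{proof}
Put $t:=q-1\in(0,1)$. After division by $q2^{q-3}$, and because $q^{q/2-1}\le1$, it is enough to show that $t^{-t/2}<4(1-2^{-(1+t)/2})$. Two applications of the arithmetic--geometric mean inequality give
\begin{equation}\label{amgm}
t^{-t/2}=(t^{-1/2})^t\,1^{1-t}\le\sqrt t+1-t\le\tfrac76+\tfrac t2,
\end{equation}
the second in the form $\sqrt t\le\frac16+\frac32t$. The concave function $4(1-2^{-(1+t)/2})$ exceeds $\frac76+\frac t2$ at both ends of $[0,1]$, since $4-2\sqrt2>\frac76$ and $2>\frac53$. It therefore does so on the whole interval.
\end{proof}

\begin{theorem}\label{thm2}
Let $W$ be given by \eqref{W2} and suppose that
\begin{equation}\label{cond2}
0\le\lam^{2-q}h'(\lam^2)\le K_q.
\end{equation}
Then $I(u)\ge I(\ul)$ for all $u\in\sca_\lam$. In particular, this is so under \eqref{BZ2}.
\end{theorem}

\begin{proof}
Let $\det A>0$. Insert into Lemma \ref{key2} the tangent line bounds
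\begin{align*}
(\det A)^{q/2}&\le\lam^q+\tfrac q2\lam^{q-2}(\det A-\lam^2),\\
\varphi(A)^q&\ge(2\lam)^q+q(2\lam)^{q-1}(\varphi(A)-2\lam).
\end{align*}
Since $|\lam\1|^q=2^{q/2}\lam^q$, the result is
\begin{equation}\label{lin2}
|A|^q-|\lam\1|^q+K_q\lam^{q-2}(\det A-\lam^2)\ge q(2\lam)^{q-1}(\varphi(A)-2\lam).
\end{equation}
Set $\theta:=\lam^{2-q}h'(\lam^2)/K_q\in[0,1]$. By the convexity of $h$ and \eqref{lin2},
\begin{align*}
W(A)-W(\lam\1)&\ge|A|^q-|\lam\1|^q+\theta K_q\lam^{q-2}(\det A-\lam^2)\\
&\ge(1-\theta)\big(|A|^q-|\lam\1|^q\big)+\theta q(2\lam)^{q-1}(\varphi(A)-2\lam).
\end{align*}
Taking $A=\nabla u$, integrating and using \eqref{null}, we find
\begin{equation}\label{main2}
\delta(u)\ge(1-\theta)D_q(u)+\theta q(2\lam)^{q-1}\int_\om\big(\varphi(\nabla u)-\tr\nabla u\big)\dx.
\end{equation}
Both terms on the right are nonnegative. The last assertion follows from Lemma \ref{compare}.
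\end{proof}

\begin{remark}
The derivation of \eqref{BZ2} in \cite{BZ} uses \cite[Lemma 2.6]{BZ}, whose constants are too large as stated. For $B=A$ and $M=|A|$ that lemma asserts that $2^q-1-q\ge2^{q-3}$, which fails at $q=3/2$. Theorem \ref{thm2} shows that \eqref{BZ2} is nevertheless sufficient.
\end{remark}

\subsection{Error estimates}
The two terms on the right of \eqref{main2} give the two estimates of \cite[Theorem 2.11]{BZ}.

\begin{theorem}\label{err2}
Assume \eqref{cond2} and let $\theta:=\lam^{2-q}h'(\lam^2)/K_q$. There is $c=c(\lam,q)>0$ such that every $u\in\sca_\lam$ satisfies
\begin{equation}\label{e1}
(1-\theta)\int_\om\min\{|\nabla u-\lam\1|^2,|\nabla u-\lam\1|^q\}\dx\le c\,\delta(u)
\end{equation}
and
\begin{equation}\label{e2}
\lam h'(\lam^2)\int_\om\frac{(\curl u)^2}{\varphi(\nabla u)}\dx\le\delta(u).
\end{equation}
\end{theorem}

Under \eqref{BZ2} we have $1-\theta\ge1-B_q/K_q>0$, so \eqref{e1} is the first estimate of \cite{BZ}, with a constant that does not depend on $\om$. Their second estimate is \eqref{e2} with the integrand replaced by $2\lam^2(\curl u)^2/(3N^3)$, where
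\[
N:=\big((\curl u)^2+\max\{4\lam^2,(\Div u)^2\}\big)^{1/2}.
\]
As $N\ge2\lam$ and $N\ge\varphi(\nabla u)$, their integrand is at most one sixth of ours.

The proof uses a standard consequence of strict convexity, which we state for both dimensions. Let $g(t):=t^2$ for $0\le t\le1$ and $g(t):=t^q$ for $t\ge1$.

\begin{lemma}\label{strict}
Let $n\in\{2,3\}$ and $q>1$. There is $c=c(n,\lam,q)>0$ such that
\[
\int_\om g(|\nabla u-\lam\1|)\dx\le c\,D_q(u)\qquad\text{for all }u\in\sca_\lam.
\]
\end{lemma}

\begin{proof}
Let $E(A):=|A|^q-|\lam\1|^q-q|\lam\1|^{q-2}\lam\1\cdot(A-\lam\1)$. The quotient $E(A)/g(|A-\lam\1|)$ is continuous and positive for $A\ne\lam\1$, because $|A|^q$ is strictly convex. It tends to $1$ as $|A|\to\infty$. Its lower limit as $A\to\lam\1$ is positive, because the Hessian of $|A|^q$ at $\lam\1$ is at least $q\min\{1,q-1\}|\lam\1|^{q-2}$ times the identity. The quotient therefore has a positive infimum. Finally, $\int_\om E(\nabla u)\dx=D_q(u)$ by \eqref{null}.
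\end{proof}

\begin{proof}[Proof of Theorem \ref{err2}]
Since $g(t)=\min\{t^2,t^q\}$ for $q<2$, inequality \eqref{e1} follows from \eqref{main2} and Lemma \ref{strict}. Next, writing $\varphi$ for $\varphi(\nabla u)$, which is positive a.e., we have by \eqref{squares}
\[
(\curl u)^2=\varphi^2-(\tr\nabla u)^2\le2\varphi\,(\varphi-\tr\nabla u).
\]
The coefficient of the integral in \eqref{main2} equals $\lam h'(\lam^2)/(1-2^{-q/2})$, which is at least $2\lam h'(\lam^2)$. This proves \eqref{e2}.
\end{proof}

\section{The three dimensional case}\label{s3}

\noindent Now let $2<q<3$ and let $W$ be given by \eqref{W3}.

\begin{lemma}\label{key3}
If $A\in\R^{3\times3}$ and $\det A\ge0$, then
\begin{equation}\label{lin3}
|A|^2-3\lam^2+\tfrac2\lam(\det A-\lam^3)\ge2(\tr\cof A-3\lam^2).
\end{equation}
\end{lemma}

\begin{proof}
Write $A=R\diag(\lam_1,\lam_2,\lam_3)Q$ with $R,Q\in SO(3)$ and $\lam_i\ge0$. Then $\cof A=R\diag(\lam_2\lam_3,\lam_1\lam_3,\lam_1\lam_2)Q$. The entries of $QR$ are at most $1$, so $\tr\cof A\le\sum_{i<j}\lam_i\lam_j$. With $y_i:=\lam_i-\lam$, the left-hand side of \eqref{lin3} minus the right-hand side is therefore at least
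\[
\sum_i\lam_i^2+\tfrac2\lam\lam_1\lam_2\lam_3+\lam^2-2\sum_{i<j}\lam_i\lam_j
=y_1^2+y_2^2+y_3^2+\tfrac2\lam y_1y_2y_3.
\]
This is nonnegative if every $y_i\ge0$. Otherwise we may suppose that $-\lam\le y_1<0$, and then $\frac2\lam|y_1y_2y_3|\le2|y_2y_3|\le y_2^2+y_3^2$.
\end{proof}

\begin{theorem}\label{thm3}
Let $W$ be given by \eqref{W3} and suppose that
\begin{equation}\label{cond3}
0\le\lam h'(\lam^3)\le2\gamma+q(\sqrt3\lam)^{q-2}.
\end{equation}
Then $I(u)\ge I(\ul)$ for all $u\in\sca_\lam$. In particular, the first condition in \eqref{BZ3} is sufficient by itself.
\end{theorem}

\begin{proof}
Put $\eta:=\lam h'(\lam^3)/2\ge0$ and let $S$ be a subgradient of $Z$ at $\lam^2\1$. The convexity of $h$ and $Z$, together with $\eta$ times \eqref{lin3}, gives for $\det A>0$
\begin{align*}
W(A)-W(\lam\1)\ge{}&|A|^q-|\lam\1|^q+(\gamma-\eta)\big(|A|^2-|\lam\1|^2\big)\\
&+(S+2\eta\1)\cdot(\cof A-\lam^2\1).
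\end{align*}
When $A=\nabla u$ the last term integrates to zero by \eqref{null}. Thus
\begin{equation}\label{main3}
\delta(u)\ge D_q(u)+(\gamma-\eta)D_2(u).
\end{equation}
If $\eta\le\gamma$, as is the case under \eqref{BZ3}, the proof is complete.

For the remaining range, the tangent line to the convex function $t^{q/2}$ at $t=3\lam^2$ shows that
\begin{equation}\label{q2}
D_q(u)\ge\tfrac q2(\sqrt3\lam)^{q-2}D_2(u).
\end{equation}
Hence $\delta(u)\ge\big(\tfrac q2(\sqrt3\lam)^{q-2}+\gamma-\eta\big)D_2(u)$, which is nonnegative by \eqref{cond3}.
\end{proof}

Theorem \ref{thm3} also contains the sufficient condition of Bevan and Deane. For $\gamma=0$, inequality \eqref{cond3} becomes
\[
0\le\lam^{3-q}h'(\lam^3)\le q\,3^{(q-2)/2},
\]
whereas the main theorem of \cite[Section 3]{BD} requires, among other things,
\[
0\le\lam^{3-q}h'(\lam^3)\le\tfrac\kappa2\,q^{q/2}(q-2)^{-(q-2)/2}.
\]
Here $\kappa\le1$ and $q^{q/2}\le q\,3^{(q-2)/2}$. Also, with $t=q-2$, the first inequality in \eqref{amgm} gives $t^{-t/2}\le\sqrt t+1-t\le\frac54$. Their bound is therefore at most $\frac58$ of ours.

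\subsection{Error estimates}
The following result includes \cite[Theorem 3.5]{BZ}, whose hypotheses imply that $\theta=0$.

\begin{theorem}\label{err3}
Assume \eqref{cond3} and let
\[
\theta:=\frac{\max\{0,\lam h'(\lam^3)-2\gamma\}}{q(\sqrt3\lam)^{q-2}}\in[0,1].
\]
There is $c=c(\lam,q)>0$ such that every $u\in\sca_\lam$ satisfies
\[
(1-\theta)\int_\om|\nabla u-\lam\1|^q\dx\le c\,\delta(u).
\]
\end{theorem}

\begin{proof}
By \eqref{main3} and \eqref{q2}, $\delta(u)\ge(1-\theta)D_q(u)$. Now apply Lemma \ref{strict}, noting that $t^q\le g(t)$ for $q>2$.
\end{proof}

\begin{remark}
By Theorems \ref{err2} and \ref{err3}, $\ul$ is the only minimizer of $I$ in $\sca_\lam$ whenever the upper bound in \eqref{cond2} or \eqref{cond3} is strict. This covers the full ranges \eqref{BZ2} and \eqref{BZ3}, endpoints included.
\end{remark}

Finally, Bevan and Zeppieri conjectured that $P(A):=\sum_{i<j}\lam_i\lam_j-\lam\sum_i\lam_i$, where the $\lam_i$ are the singular values of $A$, is quasiconvex at $\lam\1$. We do not decide this, but Lemma \ref{key3} shows why the proof can do without it. The troublesome part of $P$ is the term $-\lam\sum_i\lam_i$. If $\sum_i(\lam_i-\lam)^2$ is regarded as the remainder in $|A|^2$, the accompanying linear term $2\lam\sum_i\lam_i$ cancels that part of $2P$ exactly. What is left is $2\sum_{i<j}\lam_i\lam_j$, which dominates the null Lagrangian $2\tr\cof A$.

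\end{document}
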